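\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\GVE}{\mathbf{G}=(V,E)}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\cproof}{\medskip\noindent\textit{Proof.}\ }
\newcommand{\cqed}{\hfill$\triangle$\medskip}

\begin{document}
\title[CLASS 0 GRAPHS]{Multiple Cuts and Class 0 Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \textit{Class~$0$} when its pebbling number equals its order.
For a positive integer $j$, let $\kappa_j(\bfG)$ be the least size of a
vertex set $X$ such that, for some two vertices outside $X$, every path
between them meets $X$ at least $j$ times. Every Class~0 graph has
$\kappa_j\ge2^j$ for all $j$. We prove a converse: there is an absolute
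constant $C$ such that every connected graph with $\kappa_j\ge C^j$ for all
$j$ is Class~0. Thus, apart from the value of the base, multiple cuts are
the only obstruction. It follows that a vertex-transitive graph on $n$
vertices is Class~0 whenever its diameter is at most $c\lg n$, which is best
possible up to the absolute constant $c$. We also find the Class~0 threshold
for random Cayley graphs of abelian groups.
\end{abstract}
\maketitle

% =============================================================
\section{Introduction}\label{s:intro}
% =============================================================
Throughout, $\GVE$ is a finite connected graph, $\mathbb{N}_0$ is the set of
non-negative integers, and $\lg$ is the logarithm to base~$2$. A
\textit{pebbling} of $\bfG$ is a map $\phi:V\to\mathbb{N}_0$, and its
\textit{size} is $\sum_v\phi(v)$. A \textit{move} takes two pebbles off a
vertex and puts one on a neighbor. If some sequence of moves, possibly empty,
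leaves a pebble on $z$, then $\phi$ has the \textit{potential to pebble}~$z$.
The \textit{pebbling number} $f(\bfG)$ is the least $p$ for which every
pebbling of size $p$ has the potential to pebble every vertex. A graph with
$n$ vertices and diameter $d$ has $f(\bfG)\ge\max\{n,2^d\}$. It is
\textit{Class~$0$} if $f(\bfG)=n$, and \textit{Class~$1$} otherwise.

Which graphs are Class~0? Chung~\cite{Ch} showed that the cubes are. Clarke,
Hochberg and Hurlbert~\cite{CHH} answered the question for diameter~$2$, and
Czygrinow and Hurlbert~\cite{CH1} showed that minimum degree
$\lfloor n/2\rfloor$ suffices when $n\ge9$. The principal general result is
due to Czygrinow, Hurlbert, Kierstead and Trotter~\cite{CHKT}: a graph with
diameter $d$ and connectivity at least $2^{2d+3}$ is Class~0. Their
hypothesis is far from necessary, as the cubes show, and it holds for only
finitely many graphs of any given maximum degree. Hurlbert's survey~\cite{H}
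discusses the classification problem and regards it as extremely difficult.

In this paper we give a necessary condition and a sufficient condition which
differ only in the base of an exponential. For $j\ge1$ and distinct vertices
$u$ and $v$, a set $X\subseteq V-\{u,v\}$ is a \textit{$j$-fold cut} for $u$
and $v$ if every path from $u$ to $v$ contains at least $j$ vertices of $X$.
Let $\kappa_j(\bfG)$ be the least size of a $j$-fold cut for any pair of
vertices, with $\kappa_j(\bfG)=\infty$ if there is none. So $\kappa_1$ is the
connectivity, unless $\bfG$ is complete, and $\kappa_j$ is finite exactly
when $j<d$. Small multiple cuts force a graph into Class~1.

\begin{example}\label{e:cut}
Let $X$ be a $j$-fold cut for $u$ and $v$. Put $2^{j+1}-1$ pebbles on $u$,
none on $X\cup\{v\}$, and one on every other vertex. For $x\neq u$, let
$\delta(x)$ be the least number of vertices of $X-\{x\}$ on a path from $u$
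to $x$, and give a pebble on $x$ the value $2^{\delta(x)}$. Give a pebble on
$u$ the value $1/2$. Add up the values of all pebbles, omitting one pebble
from each occupied vertex outside $X\cup\{u,v\}$. No move from a vertex other
than $v$ increases this sum. The sum starts below $2^j$, while a pebble on
$v$ is worth at least $2^j$. So $v$ cannot be pebbled. The pebbling has size
$n-|X|+2^{j+1}-3$, and hence a Class~0 graph must have
$|X|\ge2^{j+1}-2\ge2^j$.
\end{example}

This example includes several familiar obstructions: a cut vertex, the
inequality $2^d>n$, the blow-up of a path from~\cite{CHH}, and the pair of
distant vertices of degree~$2$ from~\cite{CPXY}. Our result is that, up to
the base, it is the only obstruction.

\begin{theorem}\label{t:char}
There is an absolute constant $C$ so that the following statements hold for
every connected graph $\bfG$.
\begin{enumerate}
\item If $\bfG$ is Class~$0$, then $\kappa_j(\bfG)\ge2^j$ for all $j\ge1$.
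\item If $\kappa_j(\bfG)\ge C^j$ for all $j\ge1$, then $\bfG$ is Class~$0$.
\end{enumerate}
\end{theorem}

Since $\kappa_j\ge\kappa_1$, the second statement contains the theorem
of~\cite{CHKT}, although with a much larger base. The difference is that the
requirement on a cut now depends on its own multiplicity, and the diameter
does not appear. The numbers $\kappa_j$ can be computed in polynomial time,
whereas deciding whether $f(\bfG)\le p$ is $\Pi_2^P$-complete~\cite{MC}. The
theorem is not an exact characterization, and the two bases cannot both
be~$2$, since some $2$-connected graphs of diameter~$2$ are
Class~1~\cite{CHH}.

We prove the second statement in Section~\ref{s:proof}. In
Section~\ref{s:trans} we deduce that vertex-transitive graphs with
$n\ge C^{9d}$ are Class~0, and in Section~\ref{s:thresh} we apply this to
random Cayley graphs.

% =============================================================
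\section{The Principal Result}\label{s:proof}
% =============================================================
The proof collects the pebbles, in stages, into fewer and larger piles.
Pebbles can be passed along a path of singly occupied vertices at no further
loss, but the path is then used up. We therefore let each stage use only a
fraction of each such vertex, and round to integers once, at the end.

Two ideas come from~\cite{CHKT}: separating the piles from one another by a
small set, and then finding vertices that many piles can reach. We also use
the cancellation of cycles in a set of moves~\cite{M,MC} and the standard
technique of rounding a fractional cut by distance thresholds
(see~\cite{GVY}). The linear programming approach to multiple cuts goes back
at least to Wagner~\cite{W}. We make no effort to optimize the constant.

\begin{theorem}\label{t:main}
Let $C=2^{2000}$. If $\GVE$ is a connected graph with
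$\kappa_j(\bfG)\ge C^j$ for every $j\ge1$, then $f(\bfG)=|V|$.
\end{theorem}

\begin{proof}
Let $\phi$ be a pebbling of size $|V|$ and let $z_0$ be a vertex with
$\phi(z_0)=0$. Let $U=\{v\in V:\phi(v)=1\}$, and let $\chi$ be the indicator
function of $U$.

Suppose that $g$ assigns a non-negative real number to each ordered pair of
adjacent vertices, and that $c:V\to\mathbb{N}_0$. Write
$g^+(v)=\sum_wg(v,w)$ and $g^-(v)=\sum_wg(w,v)$. Define the \textit{load} and
the \textit{balance} at $v$ by
\[
\lambda(v)=g^+(v)-c(v),\qquad
\beta(v)=\phi(v)-\chi(v)+g^-(v)-g^+(v)-c(v).
\]
We call $(g,c)$ a \textit{plan} if $\lambda(v)\le\chi(v)$ and $\beta(v)\ge0$
for all $v$. Informally, $g$ is a flow of pebbles. One unit of flow may leave
a vertex of $U$ free of charge, and every other unit of capacity must be
bought with a pebble.

\claim{1} If some plan has $\beta(z_0)\ge1$, then $\phi$ has the potential to
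pebble $z_0$.

\cproof Keep $c$ fixed. The conditions on $g$, including $\beta(z_0)\ge1$,
are integer upper bounds on $g^+(v)$ and on $g^+(v)-g^-(v)$. After each
vertex is split in two in the usual way, they describe a network flow problem
with integer data. So we may take $g$ to be integer valued. Then
\[
\phi+g^--2g^+=\beta+\chi-\lambda\ge\beta.
\]
Subtracting $1$ from $g$ around a directed cycle does not decrease the left
side at any vertex. Do this until the support of $g$ is acyclic. Now visit
the vertices in topological order, making $g(v,w)$ moves from $v$ to each
neighbor $w$. The inequality shows that these moves are legal and that a
pebble is left on $z_0$.\cqed

A \textit{marked path} is a path with at least one edge, directed from its
first vertex to its last, together with a set of its interior vertices called
\textit{marks}. A \textit{$k$-system} is a finite family of marked paths,
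each with at most $k$ marks and a positive real weight, such that for every
vertex $v$, the paths having $v$ as an unmarked interior vertex have total
weight at most~$1$. The hypothesis of the theorem is used only in the
following analogue of Menger's theorem.

\claim{2} Let $j\ge0$ and $0<F\le C^{j+1}/(j+1)$. For any distinct vertices
$u$ and $v$, there is a $j$-system of paths from $u$ to $v$ with total
weight~$F$.

\cproof Maximizing the total weight is a linear program. Since weights can be
scaled down, we may assume that the maximum $\Lambda$ is finite, and we need
only show that $\Lambda\ge C^{j+1}/(j+1)$. By duality, there is a function
$\ell\ge0$ on $V$, with sum $\Lambda$ and with $\ell(u)=\ell(v)=0$, whose sum
over the unmarked vertices of any $u$--$v$ path with at most $j$ marks is at
least~$1$. Let $\ell'(w)=\min\{1,(j+1)\ell(w)\}$. Then $\ell'$ has sum at
least $j+1$ on every $u$--$v$ path. This is clear if the path has more than
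$j$ vertices with $\ell'=1$, and otherwise it follows by marking those
vertices.

Let $D(w)$ be the least sum of $\ell'$ over the vertices of a path from $u$
to $w$. For $\theta\in[0,1)$, let $X_\theta$ consist of those $w$ for which
the interval $[D(w)-\ell'(w),D(w))$ meets $\theta+\mathbb{Z}$. The average of
$|X_\theta|$ over $\theta$ is $\sum_w\ell'(w)\le(j+1)\Lambda$, and
$u,v\notin X_\theta$. On any $u$--$v$ path and for each $i=0,1,\dots,j$, the
first vertex $w$ with $D(w)>\theta+i$ has $\theta+i$ in its interval. These
$j+1$ vertices are distinct, because the intervals have length at most~$1$.
So every $X_\theta$ is a $(j+1)$-fold cut, and
$(j+1)\Lambda\ge C^{j+1}$.\cqed

A \textit{stage} consists of a plan, an integer $r\ge1$, and sets
$B\subseteq Z\subseteq V$ with $V-U\subseteq Z$, such that
\begin{enumerate}
\item $\beta(b)\ge2^r$ for every $b\in B$,
\item $\lambda(v)\le\frac12-2^{-r}$ for every $v\notin Z$, and
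\item $|Z|\le2^{12r}|B|$.
\end{enumerate}
We think of $B$ as the set of piles, and of $Z$ as the set of vertices with
no free capacity. Note that $z_0\in Z$, so $B\neq\emptyset$.

To construct stages we use a simple observation. If $A\neq\emptyset$ and
$\beta\ge2$ on $A$, then for some $r\ge1$,
\begin{equation}\label{e:dyadic}
\sum_{a\in A}\beta(a)\le2^{2r+1}\,
\bigl|\{a\in A:2^r\le\beta(a)<2^{r+1}\}\bigr|.
\end{equation}
Indeed, one of these dyadic classes carries at least a fraction $2^{-r}$ of
the sum. For the first stage, take $g=0$, $c=0$ and $Z=V-U$. Since $\phi$ has
size $|V|$, the set $A=\{v:\phi(v)\ge2\}$ satisfies
$\sum_{a\in A}\beta(a)=|Z|$. Thus~\eqref{e:dyadic} provides $r$ and $B$.

Now fix any stage, and set
\begin{gather*}
N=|B|,\qquad T=2^{12r},\qquad L=2^{2r+1},\qquad\varepsilon=2^{-r-2},\\
j=\lfloor(r-1)/4\rfloor,\qquad k=2j.
\end{gather*}
We record that
\[
|Z|\le TN,\qquad T\ge4096,\qquad 4^k\le2^{r-1}=\varepsilon L,\qquad
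2(k+1)L\le T.
\]
Also, $r\le4(j+1)$, so $T^{38}\le2^{1824(j+1)}$ and Claim~2 applies with
$F=T^{38}$. We will show that either some plan has $\beta(z_0)\ge1$, or there
is a stage with a larger value of $r$.

A $k$-system is \textit{clean} if each of its paths begins in $B$ and every
interior vertex belonging to $Z$ is marked. A $k$-system whose paths begin in
$B$ can be \textit{cleaned} by stopping each path at its first unmarked
interior vertex in $Z$, if it has one. The paths which are stopped at any one
vertex have total weight at most~$1$.

Given a clean $k$-system, cut each path at its interior vertices in $Z$. We
call the pieces \textit{segments} and give each the weight of its path. The
\textit{type} of a segment is the quadruple $(b,x,y,i)$, where $b$ is the
first vertex of its path, the segment runs from $x$ to $y$, and $i$ is the
number of marks strictly between $x$ and $y$. A segment is \textit{thick} if
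the segments of its type have total weight at least $L$, and \textit{thin}
otherwise.

A \textit{thick start} from $b$ is an initial part of a path from $b$ made up
of zero or more thick segments. It is \textit{proper} if it is not the whole
path. We say that $b$ \textit{serves} a set $Y\subseteq V$ if some proper
thick start from $b$ ends at a vertex $x$ with the following property: among
the paths beginning at $b$, the segments from $x$ to vertices of $Y$ have
total weight at least~$1$.

\claim{3} The following statements hold for every clean $k$-system.
\begin{enumerate}
\item Suppose that $m$ vertices of $B$ serve $Y$. Then there are a plan, with
load $\lambda'$ and balance $\beta'$, and a set $Z'\supseteq Z$ with
$|Z'|\le|Z|+mL$, such that $\sum_{y\in Y}\beta'(y)\ge m/L$ and
$\lambda'(v)\le\frac12-2^{-r-1}$ for all $v\notin Z'$.
\item If some path ends at $z_0$ and has only thick segments, then some plan
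has balance at least $1$ at $z_0$.
\end{enumerate}

\cproof Suppose that $b$ serves $Y$, and let $b=x_0,x_1,\dots,x_s=x$ be the
ends of the segments of the thick start. We define a flow from $b$. Whenever
an amount is sent into a collection of segments, it is divided among them in
proportion to their weights. Whenever flow reaches a mark inside a segment,
one quarter of it continues and the rest stays there.

If $s\ge1$, send $4^k$ units from $b$ into the segments having the same type
as the segment from $x_0$ to $x_1$. For $1\le i<s$, send one quarter of the
amount that reaches $x_i$ into the segments having the same type as the
segment from $x_i$ to $x_{i+1}$. The vertices $x_1,\dots,x_s$ are marks of a
path with at most $k$ marks, and the types record the other marks. Hence at
least $4$ units reach each of $x_1,\dots,x_s$. Finally, whether or not $s=0$,
send $\varepsilon$ units from $x_s$ into the segments to $Y$ which witness
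that $b$ serves $Y$. At least $\varepsilon4^{-k}\ge1/L$ units arrive in $Y$.

The \textit{toll points} of this flow are $x_1,\dots,x_s$ and the marks
inside the segments used. Let $a(v)$ be the total amount, over all $m$ flows,
that reaches $v$ as a toll point. At most $a(v)/4$ of it continues. Add the
$m$ flows to $g$. Increase $c(b)$ by $4^k$ for each of the $m$ vertices $b$,
and increase $c(v)$ by $\lceil a(v)/4\rceil$ whenever $a(v)\ge2$.

We check the balances first. Each $b$ pays at most $2\cdot4^k\le2^r$, which
it can afford. A toll point $v$ retains at least $3a(v)/4$, and this is at
least $\lceil a(v)/4\rceil$ when $a(v)\ge2$. Flow through an unmarked vertex
does not change its balance. So $\beta'\ge0$, and
$\sum_{y\in Y}\beta'(y)\ge m/L$.

Next we check the loads. Each segment is used at most once, and a segment of
weight $\omega$ carries at most $\varepsilon\omega$, since
$4^k/L\le\varepsilon$. So flow through unmarked interior vertices raises each
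load by at most $\varepsilon$, and it does so only outside $Z$. The flow that
starts at a vertex $b$, and the flow that leaves a toll point with
$a(v)\ge2$, are covered by the increase in $c$. If $0<a(v)<2$, then
$v\notin Z$, because a vertex of $Z$ can be a toll point only as some $x_i$.
In this case the load rises by at most a further $a(v)/4<1/2$. Thus no load
in $Z$ rises. Vertices outside $Z$ belong to $U$, and by condition~(2) for a
stage their loads remain at most~$1$. So we have a plan.

Let $Z'=Z\cup\{v:a(v)>4\varepsilon\}$. Outside $Z'$, loads have risen by at
most $2\varepsilon=2^{-r-1}$, as required. The toll points cannot retain more
than was sent, so $\frac34\sum_va(v)\le m4^k$. Therefore
$|Z'-Z|\le m4^k/(3\varepsilon)\le mL$. This proves statement~1.

For statement~2, use the same construction with the single given path, taking
$x_s=z_0$ and omitting the final step. At least $4$ units reach each of
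$x_1,\dots,x_{s-1}$, and at least $1$ unit reaches $z_0$ and stays
there.\cqed

\claim{4} If $N<T^6$, then some plan has $\beta(z_0)\ge1$.

\cproof Choose $b\in B$. We may assume that $b\neq z_0$. By Claim~2, there is
a $j$-system of paths from $b$ to $z_0$ with weight $T^{38}$. Cleaning it
shortens paths of total weight at most $|Z|$. There are at most $|Z|^2(k+1)$
types, so the paths containing a thin segment have total weight at most
$|Z|^2T$. Since $|Z|<T^7$, some path still ends at $z_0$ and has only thick
segments. Now apply Claim~3.\cqed

When there are many piles, we want many of them to serve a small set. The
next claim shows that a random set will do, provided the paths from each pile
have widely scattered ends.

\claim{5} Let $\cF$ be a $k$-system whose paths begin in a non-empty set
$B'\subseteq B$ and end in a set $\Omega\supseteq Z$. Let $\sigma$ and $h$ be
positive integers with $4T^2|\Omega|\le h|B'|$. Suppose that for each
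$b\in B'$, the paths from $b$ have total weight at least $(\sigma+1)h+8Th^2$,
while those from $b$ to any one vertex have total weight at most $\sigma$.
Then, after $\cF$ is cleaned, some set $Y$ is served by at least
$|B'|/4+T^2|Y|$ vertices.

\cproof After cleaning, all segments end in $\Omega$, and the paths from $b$
to any one vertex have weight at most $\sigma+1$. Put each vertex of $\Omega$
into $Y$ independently with probability $1/h$. We show that each $b\in B'$
serves $Y$ with probability at least $1/2$. Call the last vertex of a thick
start from $b$ a \textit{relay}. In particular, $b$ is a relay.

Suppose first that there are at least $h$ relays other than $b$. With
probability at least $1-1/e$, one of them belongs to $Y$. Deleting the last
segment of its thick start leaves a proper thick start which shows that $b$
serves $Y$.

Suppose instead that there are at most $h$ relays in all. A path from $b$
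with only thick segments ends at a relay, so such paths have total weight at
most $(\sigma+1)h$. On each of the other paths from $b$, consider the first
thin segment. It begins at the end of a proper thick start. Hence those that
begin at some one relay $x$ have total weight at least $8Th$. Among these,
the segments ending at any one vertex have weight at most $(k+1)L\le T$. So
the weight of those ending in $Y$ has mean $\mu\ge8T$ and variance at most
$T\mu$. By Chebyshev's inequality, it exceeds $\mu/2\ge1$ with probability at
least $1/2$, and then $b$ serves $Y$.

If $m$ is the number of vertices which serve $Y$, then the expected value of
$m-T^2|Y|$ is at least $|B'|/2-T^2|\Omega|/h\ge|B'|/4$.\cqed

It remains to find such a system. Either the piles are well connected to one
another, or many of them can be confined to disjoint regions, from which
their paths must leave through a small common set.

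\claim{6} If $N\ge T^6$, then there are a clean $k$-system and a set $Y$
which is served by at least $N/T^6+T^2|Y|$ vertices.

\cproof Consider the $k$-systems of paths between distinct vertices of $B$
such that
\begin{enumerate}
\item for each ordered pair $(b,b')$, the paths from $b$ to $b'$ have total
weight at most $T^5$, and
\item for each $b$, the paths from $b$ have total weight at most $T^{10}$.
\end{enumerate}
Let $\Lambda$ be the largest total weight of such a system.

Suppose first that $\Lambda\ge T^{10}N/8$. In an optimal system, let $B'$ be
the set of those $b$ whose paths have total weight at least $T^{10}/16$, and
keep only the paths from $B'$. Then $|B'|\ge N/16$. The hypotheses of Claim~5
hold with $\Omega=Z$, $\sigma=T^5$ and $h=T^4$, since
\[
4T^2|Z|\le4T^3N\le T^4N/16\quad\text{and}\quad
(\sigma+1)h+8Th^2\le10T^9\le T^{10}/16.
\]
The desired conclusion follows.

So suppose that $\Lambda<T^{10}N/8$. By duality, there are non-negative
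numbers $\ell(v)$, $\xi(b,b')$ and $\eta(b)$ with
\[
\sum_v\ell(v)+T^5\sum_{b\neq b'}\xi(b,b')+T^{10}\sum_b\eta(b)=\Lambda,
\]
such that on every path from $b$ to $b'$ with at most $k$ marks, the sum of
$\ell$ over the unmarked interior vertices is at least
$1-\xi(b,b')-\eta(b)$. More than $N/2$ vertices of $B$ have $\eta(b)<1/4$.
Form an auxiliary graph on these vertices by joining $b$ and $b'$ when
$\xi(b,b')\ge1/4$ or $\xi(b',b)\ge1/4$. This graph has fewer than $T^5N/2$
edges, so its average degree is less than $2T^5$. By Tur\'an's theorem, it
has an independent set $B_0$ with $|B_0|\ge N/(6T^5)\ge2$. Consequently,

\medskip
\noindent$(*)$\quad on every path with at most $k$ marks between distinct
vertices of $B_0$, the sum of $\ell$ over the unmarked interior vertices
exceeds $1/2$.

\medskip
For $b\in B_0$, let $R_b$ be the set of vertices $v$ for which there is a
path from $b$ to $v$, possibly trivial, on which $\ell$ sums to at most $1/4$
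after $b$ and at most $j$ other vertices are disregarded. The sets $R_b$ are
pairwise disjoint. For if $v\in R_b\cap R_{b'}$ with $b\neq b'$, then the
union of the two paths contains a path from $b$ to $b'$, and marking its
disregarded interior vertices contradicts $(*)$, as $k=2j$. It follows that
the set
\[
B'=\Bigl\{b\in B_0:\sum_{v\in R_b}\ell(v)\le2\Lambda/|B_0|\Bigr\}
\]
satisfies $|B'|\ge|B_0|/2\ge N/(12T^5)$. Let $W=\{v:\ell(v)>1/8\}$, and note
that $|W|\le8\Lambda\le T^{10}N$.

Fix $b\in B'$. By Claim~2, there is a $j$-system of weight $T^{38}$ from $b$
to another vertex of $B_0$. Follow each of its paths from $b$, adding up
$\ell$ over the unmarked interior vertices, and stop the path at the vertex
$w$ where the sum first exceeds $1/4$. By $(*)$, this vertex exists. All
vertices before $w$ belong to $R_b$. If $w\notin W$, then the sum already
exceeded $1/8$ before $w$. Since we began with a $j$-system, the paths for
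which this happens have total weight at most
\[
8\sum_{v\in R_b}\ell(v)\le16\Lambda/|B_0|\le12T^{15}.
\]
Discard them. The remaining paths from $b$ have total weight at least
$T^{38}/2$ and end in $W$. Those ending at any one vertex have weight at
most~$1$, because $w$ was an unmarked interior vertex of the original path.

The paths kept for $b$ have their interior vertices in $R_b$. So the paths
kept for all $b\in B'$ together form a $k$-system. The hypotheses of Claim~5
hold with $\Omega=Z\cup W$, $\sigma=1$ and $h=T^{18}$, since
\[
4T^2|\Omega|\le8T^{12}N\le T^{13}N/12\le h|B'|\quad\text{and}\quad
2T^{18}+8T^{37}\le T^{38}/2.
\]
As $|B'|/4\ge N/T^6$, the claim follows.\cqed

We can now finish the argument. Suppose that $N\ge T^6$. Take $Y$ from
Claim~6, and let $m\le N$ be the number of vertices which serve it. Then
$m\ge N/T^6$ and $|Y|\le m/T^2$. Take the plan and the set $Z'$ from Claim~3,
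and let $A=\{y\in Y:\beta'(y)\ge T\}$. Since $T\ge2L$,
\[
\sum_{a\in A}\beta'(a)\ge\frac mL-T|Y|\ge\frac mT\ge\frac N{T^7}.
\]
Let $Z''=Z'\cup A$, so that $|Z''|\le TN+mL+m\le T^2N$.
Apply~\eqref{e:dyadic} to $A$ and $\beta'$, obtaining an integer $r''$ and a
non-empty dyadic class $B''\subseteq A$. Then $2^{r''}\ge T$, that is,
$r''\ge12r$, and
\[
|Z''|\le T^9\sum_{a\in A}\beta'(a)\le T^9\,2^{2r''+1}|B''|
\le2^{12r''}|B''|.
\]
Outside $Z''$, the loads are at most
$\frac12-2^{-r-1}\le\frac12-2^{-r''}$. So the new plan, together with $r''$,
$B''$ and $Z''$, is a stage.

From one stage to the next $T$ increases, while $N\le|V|$ always. We
therefore reach a stage with $N<T^6$. By Claims~4 and~1, $\phi$ has the
potential to pebble $z_0$.
\end{proof}

Example~\ref{e:cut} and Theorem~\ref{t:main} together prove
Theorem~\ref{t:char}. The rounding in Claim~2 also shows that the least size
of a $j$-fold cut for $u$ and $v$ equals the least sum of a function
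$V-\{u,v\}\to[0,1]$ which has sum at least $j$ on every $u$--$v$ path. This
is a linear program whose constraints can be tested by a shortest path
computation, so $\kappa_j$ can be found in polynomial time.

% =============================================================
\section{Vertex-Transitive Graphs}\label{s:trans}
% =============================================================
A Class~0 graph must have $n\ge2^d$. In general no lower bound on $n$ is
sufficient, because a cut vertex can occur at any order. For
vertex-transitive graphs, however, the necessary condition is sufficient once
the base is changed. We keep $C=2^{2000}$.

\begin{theorem}\label{t:trans}
Let $\bfG$ be a connected vertex-transitive graph with $n$ vertices and
diameter $d$. If $n\ge C^{9d}$, then $\bfG$ is Class~$0$.
\end{theorem}

\begin{proof}
Let $\gamma(r)$ be the number of vertices in a ball of radius $r$, and let
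$Q=C^{9/2}$. Since $\gamma(r+s)\le\gamma(r)\gamma(s)$, we have
$n\le\gamma(r)^{\lceil d/r\rceil}\le\gamma(r)^{2d/r}$ for $1\le r\le d$.
Hence $\gamma(r)\ge Q^r$ for $0\le r\le d$.

Let $X$ be a $j$-fold cut for $u$ and $v$, so that $j<d$, and let
$r=\lceil j/2\rceil$. By Theorem~\ref{t:main}, it suffices to show that
$|X|\ge C^j$. We may assume that $|X|\le Q^r/2$, since $Q^r/2\ge C^j$.

No component of $\bfG-X$ meets both of the balls of radius $r$ about $u$ and
$v$. Otherwise there would be a walk from $u$ to $v$ containing at most
$2(r-1)<j$ vertices of $X$. So for one of the two balls, the union $A$ of the
components which meet it satisfies $Q^r/2\le|A|\le n/2$. Let $R\le d$ be the
least integer with $\gamma(R)\ge2|A|$. Then $2|A|\ge\max\{Q,Q^{R-1}\}$, and
so $|A|\ge4R^2$.

We now use the averaging argument of Coulhon and Saloff-Coste~\cite{CS}; see
also~\cite{BS}. Fix a vertex $o$. Choose a uniformly random vertex $y$ in the
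ball of radius $R$ about $o$, a shortest path $P$ from $o$ to $y$, and,
independently, a uniformly random automorphism $\alpha$. Given $\alpha$, the
vertex $\alpha(y)$ is uniform in the ball about $\alpha(o)$. So with
probability at least $|A|/(2n)$, the path $\alpha(P)$ begins in $A$ and ends
outside $A$. When it does, one of its at most $R$ vertices after the first
belongs to $X$. Given $P$, the image of each of its vertices is uniform in
$V$. Therefore $|A|/(2n)\le R|X|/n$, and
\[
|X|\ge\frac{|A|}{2R}\ge|A|^{1/2}\ge\bigl(C^{9j/4}/2\bigr)^{1/2}\ge C^j.
\qedhere
\]
\end{proof}

The pigeonhole principle gives $f(\bfG)\le n2^d$ for every connected graph.
Thus every connected vertex-transitive graph satisfies
\[
\max\{n,2^d\}\le f(\bfG)\le\max\{n,(2C^9)^d\}.
\]
Theorem~\ref{t:trans} assumes no expansion. In the following examples the
connectivity is often far too small for the theorem of~\cite{CHKT} to apply.

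\begin{example}
The star graph and the pancake graph are the Cayley graphs of the symmetric
group $S_m$ generated by the transpositions $(1\;i)$ and by the prefix
reversals, respectively. Each has $m!$ vertices, degree $m-1$ and diameter at
most $2m$. Both are therefore Class~0 for all sufficiently large $m$.
\end{example}

\begin{example}
Let $\Gamma$ be a non-abelian finite simple group of order $n$, and let
$S=S^{-1}$ be a non-empty union of non-trivial conjugacy classes. Liebeck and
Shalev~\cite{LS} proved that $S^m=\Gamma$ whenever $m\ge c\lg n/\lg|S|$,
where $c$ is an absolute constant. Since $\Gamma$ acts faithfully on $S$ by
conjugation, $|S|!\ge n$. So the Cayley graph of $\Gamma$ with respect to $S$
has diameter $o(\lg n)$. Hence all but finitely many of these graphs are
Class~0.
\end{example}

% =============================================================
\section{Threshold}\label{s:thresh}
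% =============================================================
Let $\Gamma$ be a group of order $n$. The random Cayley graph
$\mathcal{C}(\Gamma,k)$ is obtained by choosing $k$ elements of $\Gamma$
independently and uniformly, and using them and their inverses as generators.
We consider any sequence of groups with $n\to\infty$, and we write $s\ll t$,
or $t\gg s$, when $s/t\to0$. A disconnected graph is not counted as Class~0.
The next theorem shows that, for abelian groups, the Class~0 threshold is
$\lg n$ whatever the structure of the group.

\begin{theorem}\label{t:thresh}
If $k\gg\lg n$, then $\mathcal{C}(\Gamma,k)$ is Class~$0$ with probability
tending to~$1$. If $k\ll\lg n$ and $\Gamma$ is abelian, then for large $n$ no
choice of the $k$ elements gives a Class~$0$ graph.
\end{theorem}

\begin{proof}
Let $\rho$ be the second largest absolute value of an eigenvalue of the
normalized adjacency matrix. Alon and Roichman~\cite{AR} proved that for
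every $\epsilon>0$ there is a constant $c(\epsilon)$ such that, for any group
of order $n$, the expected value of $\rho$ is at most $\epsilon$ when
$k\ge c(\epsilon)\lg n$. So if $k\gg\lg n$, then $\rho\le C^{-18}$ with
probability tending to~$1$. Let $m$ be the largest integer with
$C^{9m}\le n$. For large $n$ we have $m\ge1$, and then
$\rho^m\le C^{-9(m+1)}<1/n$. Every entry of the $m$th power of the matrix is
at least $1/n-\rho^m>0$. Thus the diameter is at most $m$, and
Theorem~\ref{t:trans} applies.

If $\Gamma$ is abelian, a ball of radius $r=\lfloor\lg n\rfloor$ has at most
$\binom{r+2k}{2k}$ vertices. This is $n^{o(1)}$ when $k\ll\lg n$. So for
large $n$ the graph is disconnected or has $2^d>n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR}
N. Alon and Y. Roichman,
Random Cayley graphs and expanders,
\textit{Random Structures Algorithms} \textbf{5} (1994), 271--284.
\bibitem{BS}
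L. Babai and M. Szegedy,
Local expansion of symmetrical graphs,
\textit{Combin. Probab. Comput.} \textbf{1} (1992), 1--11.
\bibitem{Ch}
F. R. K. Chung,
Pebbling in hypercubes,
\textit{SIAM J. Discrete Math.} \textbf{2} (1989), 467--472.
\bibitem{CHH}
T. A. Clarke, R. A. Hochberg and G. H. Hurlbert,
Pebbling in diameter two graphs and products of paths,
\textit{J. Graph Theory} \textbf{25} (1997), 119--128.
\bibitem{CS}
T. Coulhon and L. Saloff-Coste,
Isop\'erim\'etrie pour les groupes et les vari\'et\'es,
\textit{Rev. Mat. Iberoamericana} \textbf{9} (1993), 293--314.
\bibitem{CPXY}
D. W. Cranston, L. Postle, C. Xue and C. Yerger,
Modified linear programming and Class~0 bounds for graph pebbling,
arXiv:1508.07299.
\bibitem{CH1}
A. Czygrinow and G. Hurlbert,
Pebbling in dense graphs,
arXiv:math/0406123.
\bibitem{CHKT}
A. Czygrinow, G. Hurlbert, H. A. Kierstead and W. T. Trotter,
A note on graph pebbling,
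\textit{Graphs Combin.} \textbf{18} (2002), 219--225.
\bibitem{GVY}
N. Garg, V. V. Vazirani and M. Yannakakis,
Multiway cuts in node weighted graphs,
\textit{J. Algorithms} \textbf{50} (2004), 49--61.
\bibitem{H}
G. Hurlbert,
Recent progress in graph pebbling,
arXiv:math/0509339.
\bibitem{LS}
M. W. Liebeck and A. Shalev,
Diameters of finite simple groups: sharp bounds and applications,
\textit{Ann. of Math.} \textbf{154} (2001), 383--406.
\bibitem{MC}
K. Milans and B. Clark,
The complexity of graph pebbling,
\textit{SIAM J. Discrete Math.} \textbf{20} (2006), 769--798.
\bibitem{M}
D. Moews,
Pebbling graphs,
\textit{J. Combin. Theory Ser. B} \textbf{55} (1992), 244--252.
\bibitem{W}
D. K. Wagner,
Disjoint $(s,t)$-cuts in a network,
\textit{Networks} \textbf{20} (1990), 361--371.
\end{thebibliography}
\end{document}
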